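# Sharp Near-Critical Asymptotics for Minimal Trees in the Stochastic Mean Field Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the edges of the complete graph on $n$ vertices independent exponential lengths with mean $n$, and let $M_n(\ell)$ be the largest number of edges in a tree of average edge-length at most $\ell$. Aldous (2005) predicted numerically that $M_n(\ell)/n$ vanishes with exponent $2$ at a critical value near $0.265$. We prove instead that
$$M_n(\tfrac14+\eta)=n\exp\big(-\kappa/\sqrt\eta+O(\log(1/\eta))\big),$$
where $\kappa$ is defined by the first zero of an explicit power series. The estimate is uniform in $n$ and locates the finite-size transition. At $\ell=\frac14+\alpha/\log^2n$, the size is asymptotic to $\log^3n/(2(\kappa^2-\alpha))$ if $\alpha<\kappa^2$, and is $n^{1-\kappa/\sqrt\alpha+o(1)}$ if $\alpha>\kappa^2$. The same results hold for connected edge-sets. The proofs rest on an exact solution of a capped recursive distributional equation.

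## 1 Introduction

### 1.1 Trees

Give each edge $e$ of the complete graph on $n$ vertices an independent exponential length $\xi_e$ with mean $n$. This is the *stochastic mean field model*. For an edge-set $\mathbf e$, let $\mathrm{size}(\mathbf e)$ be its number of edges and $A(\mathbf e)$ the average of their lengths. Put
$$M_n(\ell)=\max\{\mathrm{size}(t):\ t\text{ a tree},\ A(t)\le\ell\},$$
$$\tilde M_n(\ell)=\max\{\mathrm{size}(\mathbf e):\ \mathbf e\text{ connected},\ A(\mathbf e)\le\ell\},$$
with $\max\emptyset=0$. The ratio $M_n(\ell)/n$ is a percolation function in which the average edge-length is constrained instead of the maximum.

Aldous [2] proved that there is a critical value $\ell_*\in[e^{-2},e^{-1}]$ and characterized it by a recursive distributional equation (RDE); see also [4, §7.2]. In [3] he argued, by the cavity method and numerics, that $\ell_*\approx0.265$ and that the density of the largest tree is of order $(\ell-\ell_*)^2$. We know of no published rigorous result on this near-critical behavior.

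### 1.2 The near-critical law

For real $a,b$ write $\sqrt{1+at^2+bt^3}=\sum_{j\ge0}f_jt^j$, and define
$$F_{a,b}(x)=\sum_{j\ge0}f_j\,\frac{x^{j-5/2}}{\Gamma(j-3/2)},\qquad x>0. \tag{1}$$
Let $Z(a,b)$ be the first positive zero of $F_{a,b}$. Our constant is
$$\kappa=\frac{z_*}{\sqrt{12}},\qquad z_*=\max_{b\in\mathbb R}Z(1,b). \tag{2}$$
Lemma 8 shows that the zero and the maximum exist. Summing the series by hand suggests $\kappa\approx0.81$; no proof uses this value.

**Theorem 1.** *There are constants $C,\eta_0>0$ such that, if $0<\eta\le\eta_0$ and $n\ge\eta^{-C}e^{\kappa/\sqrt\eta}$, then with probability at least $1-\eta^2$*
$$\eta^{C}ne^{-\kappa/\sqrt\eta}\le M_n(\tfrac14+\eta)\le\tilde M_n(\tfrac14+\eta)\le\eta^{-C}ne^{-\kappa/\sqrt\eta}.$$
*The same bounds hold for the expectations.*

In particular $\ell_*=1/4$ and there is no finite scaling exponent. The main content of the theorem is the exact constant, the logarithmic error, and the uniformity in $n$. The next result describes the finite-size window.

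**Theorem 2.** *Fix $\alpha\in\mathbb R$ and let $\ell_n=\frac14+\alpha/\log^2n$. The following limits hold in probability, both for $M_n$ and for $\tilde M_n$:*
$$\frac{M_n(\ell_n)}{\log^3n}\to\frac1{2(\kappa^2-\alpha)}\quad\text{if }\alpha<\kappa^2,\qquad\qquad\frac{\log M_n(\ell_n)}{\log n}\to1-\frac{\kappa}{\sqrt\alpha}\quad\text{if }\alpha>\kappa^2.$$

For the function $\varepsilon^*(\delta)$ of [3], the predicted $\delta^{1/2}$ law is replaced by the following.

**Corollary 3.** *The lower and upper limits, as $n\to\infty$, of $\mathbb E\min\{A(t):\mathrm{size}(t)\ge\delta n\}$, taken over trees or over connected edge-sets, all equal*
$$\frac14+\frac{\kappa^2}{\log^2(1/\delta)}+O\Big(\frac{\log\log(1/\delta)}{\log^3(1/\delta)}\Big)\qquad\text{as }\delta\downarrow0.$$

### 1.3 The analogy with paths

The closest earlier work concerns paths, for which the critical value is $e^{-1}$. Ding [9] found a critical window of width $\log^{-2}n$. Ding and Goswami [10] showed that the density at $e^{-1}+\eta$ is $\exp(-\Theta(\eta^{-1/2}))$, correcting the exponent $3$ predicted in [3].

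Aïdékon and Hu [1] then obtained the constants. The density is $\exp(-(1+o(1))\pi/\sqrt{2e\eta})$. For $\alpha<\pi^2/2$, the longest path of average at most $e^{-1}(1+\alpha/\log^2n)$ has length asymptotic to $\log^3n/(\pi^2/2-\alpha)$.

Theorems 1 and 2 are the counterparts for trees. The path arguments use first moments and a random walk confined to an interval, which is the source of $\pi$. For trees a first moment gives only the bound $e^{-2}$, and the confinement problem is nonlinear.

### 1.4 Methodology

The argument has three steps.

- We put a cap $L$ into the recursion of [2]. A solution of the capped RDE bounds all trees in the finite graph at once (sections 2 and 5).
- The capped RDE reduces to a delay equation whose Laplace transform has three coalescing branch points. This produces $F_{a,b}$, and shows that the critical value moves to $\frac14+\kappa^2/(4L^2)+O(L^{-3})$ (sections 3 and 4).
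- At that value, locally optimal trees of any large polynomial size have density $e^{-2L}$ up to powers of $L$. Local optimality makes them disjoint, and they can be joined cheaply (section 6).

Several ingredients are borrowed. Barriers, and the joining of disjoint pieces by sprinkling, appear in the work on paths [9, 10]. Our full trees are a continuous version of the fully parked trees of [5, 8], and section 3 uses the kernel method [7]. Lemma 5 uses McDiarmid's edge-splitting argument [15]. Section 4.3 is a uniform form of singularity analysis [12]. Lemma 11 is a finite-size criterion in the spirit of [11].

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2 The model and a capped recursion

### 2.1 Values and gains

Fix $\lambda>0$ and a *cap* $L\in(0,\infty]$. For a finite tree $t$ with edge-lengths, let $|t|$ be its number of vertices and put $\mathrm{gain}(t)=\sum_{e\in t}(\lambda-\xi_e)$. If $t$ is rooted, define from the leaves upward
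$$X_v=\sum_{w\text{ child of }v}U_w^+,\qquad U_w=\lambda-\xi_{vw}+\min(X_w,L). \tag{3}$$
Call $X_v$ the *value* of $v$ and $U_w$ the *contribution* of $w$. Write $X(t)$ for the value of the root. The tree is *full* if every contribution is positive. It is *stable* if it is full and $X(t)>L$.

Let $W$ be a set of vertices of the complete graph. A *bridge over $W$* is a subtree rooted in $W$, whose root has exactly one child and whose other vertices in $W$ are leaves. Run (3) on a bridge, giving those leaves the value $L$. The bridge is *active* if the child of the root has positive contribution.

**Lemma 4.** *Let $L<\infty$.*

*(a) Every rooted tree satisfies $\mathrm{gain}(t)\le L+\sum_v(X_v-L)^+$.*

*(b) A stable tree has gain greater than $L$.*

*(c) Let $t,t'$ be subtrees of the complete graph with a common vertex. If $t'$ is stable and has an edge not in $t$, then some active bridge over the vertex set of $t$ shares no edge with $t$.*

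*Proof.* Induction on height gives $\mathrm{gain}(t)\le\min(X(t),L)+\sum_v(X_v-L)^+$ for every tree, and $\mathrm{gain}(t)\ge X(t)$ for full trees. This proves (a) and (b).

For a subgraph $G$ of a rooted tree, possibly empty, put
$$g(G)=\sum_{e\in G}(\lambda+L-\xi_e)-L|G|.$$
Let $I_v$ and $O_v$ be the maxima of $g$ over subgraphs of the subtree at $v$ that respectively contain and omit $v$. Then
$$O_v=\sum_w\max(I_w,O_w),\qquad I_v=-L+\sum_w\max(I_w,\,O_w,\,I_w+\lambda+L-\xi_{vw}).$$
By induction $I_v-O_v+L=X_v$. Moreover, when $v$ is included, the advantage of using the edge $vw$ is $U_w$. So a stable tree is the unique maximizer of $g$ among its subgraphs.

Let $W$ be the vertex set of $t$. Cutting $t'$ at the vertices of $W$ divides it into bridges. Let $B$ be one that contains an edge not in $t$. Either $B$ is that single edge, or each edge of $B$ has an end outside $W$. In both cases $B$ shares no edge with $t$.

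By the maximality of $t'$, the bridge $B$ is the unique maximizer of $g$ among its subgraphs that contain all its vertices in $W$. Forcing a leaf $w$ to be included means setting $O_w=-\infty$, that is, $\min(X_w,L)=L$. The same recursion therefore shows that $B$ is active. ∎

### 2.2 The recursive distributional equation

Let $(\xi_i)$ be a rate one Poisson process on $(0,\infty)$, and let the $X_i$ be independent copies of $X$. The RDE corresponding to (3) is
$$X\overset d=\sum_i\big(\lambda-\xi_i+\min(X_i,L)\big)^+. \tag{4}$$
The positive terms form a Poisson process with intensity $T(u)=\mathbb P(\lambda+\min(X,L)>u)$.

For a function $S$ on $(0,\infty)$, define a measure $\mathrm{Exp}(S)$ and a function $\mathcal GS$ by
$$\mathrm{Exp}(S)=\delta_0+\sum_{j\ge1}\frac{S^{*j}}{j!},\qquad \mathcal GS(u)=1_{\{u<L+\lambda\}}\,\mathrm{Exp}(S)\big((u-\lambda,\infty)\big).$$
A *solution* is an integrable $T\ge0$ such that $T=p\,\mathcal GT$, where $p=e^{-m}$ and $m=\int T$. The compound Poisson variable $X$ with law $p\,\mathrm{Exp}(T)$ then satisfies (4). Since $X$ is unbounded, $T$ is positive and nonincreasing on $(0,L+\lambda)$.

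**Lemma 5.** *Let $T$ be a solution with $L<\infty$.*

*(a) Let $X_v^*$ be the maximum of $X(t)$ over subtrees of the complete graph rooted at $v$. Then $X_v^*$ is stochastically at most $X$.*

*(b) Suppose the edge-lengths have mean $n/(1-\epsilon)$, and $W$ is a fixed set of $j$ vertices with $j/n\le\epsilon\inf_{u<L+\lambda}T(u)$. With probability at least $p^j$ there is no active bridge over $W$.*

*Proof.* Unfold the graph into the tree of self-avoiding paths from $v$. For (b), use the $j$ trees of self-avoiding paths that start in $W$ and stop on returning to $W$. Each subtree or bridge under consideration lifts to a subtree that contains at most one copy of each edge.

Give the copies of an edge independent lengths, treating one edge at a time. Given all the other lengths, the event $\{X_v^*>x\}$, or the existence of an active bridge, says that some copy is shorter than its own threshold. Making the copies independent can only increase its probability. So can running (3) on the whole unfolded tree.

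In (a), each vertex now has at most $n$ children, and their edge-lengths embed in a Poisson process of rate $1$. In (b), the lengths to children outside $W$ and inside $W$ embed in Poisson processes of rates $1-\epsilon$ and $j/n$.

Suppose inductively that the values of the children outside $W$ are stochastically at most $X$. Their parent's positive contributions are then dominated by a Poisson process of intensity $T$ in (a), and of intensity
$$(1-\epsilon)T+(j/n)1_{(0,L+\lambda)}\le T$$
in (b). This completes the induction and proves (a). In (b) the $j$ roots are independent, and each has no positive contribution with probability at least $e^{-m}=p$. ∎

### 2.3 Counting full trees

Define a measure $dt$ on rooted trees with $k$ vertices as follows: sum Lebesgue measure on the edge-lengths over the rooted trees on $\{1,\dots,k\}$, and divide by $k!$. The *$q$-weight* of a family of trees is $\int q^{|t|}dt$. We use the product rule for labelled structures. When trees are assembled from pieces, the product measure is carried to $dt$ times the number of ways of taking $t$ apart.

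Restrict $dt$ to full trees with $k$ vertices. Let $\pi_k$ be its image under $t\mapsto X(t)$, with total mass $|\pi_k|$. A *branch* is a rooted tree with an extra edge above its root. Integrating over the length of this edge, the positive contributions of branches made from full $k$-vertex trees have density
$$T_k(u)=\pi_k\{x:\lambda+\min(x,L)>u\},\qquad u>0.$$
A full tree is a root with a set of such branches, so
$$\sum_kq^k\pi_k=q\,\mathrm{Exp}\Big(\sum_kq^kT_k\Big). \tag{5}$$
For bounded integrable $S\ge0$, induction on height gives
$$q\,\mathcal GS\le S\quad\Longrightarrow\quad\sum_kq^kT_k\le S\quad\Longrightarrow\quad\sum_kq^k|\pi_k|<\infty. \tag{6}$$

By scaling, $|\pi_k|=\lambda^{k-1}c_k(N)$, where $N=L/\lambda$. The coefficient $c_k(N)$ is nondecreasing in $N$, and equals $c_k(\infty)$ for $N\ge k$. Put $\Lambda_N(x)=\sum_kc_k(N)x^k$. Whenever $\Lambda_N(x)<\infty$, the choice
$$\lambda=\Lambda_N(x),\qquad L=N\lambda,\qquad p=x/\lambda \tag{7}$$
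makes $\sum p^k\pi_k$ a probability measure. By (5), $T=\sum p^kT_k$ is then a solution. We call it the solution *attached to $(N,x)$*.

## 3 The recursive distributional equation: the uncapped case

Put $x_*=1/(2e)$ and $m_*=1-\log2$, and define
$$H(y,\theta)=e^{y-m-\lambda\theta}+\theta y-1.$$
The Laplace transform $y(\theta)$ of a solution with $L=\infty$ satisfies $H(y(\theta),\theta)=0$. This is because $\theta y=1-\mathbb Ee^{-\theta(\lambda+X)}$ and $\mathbb Ee^{-\theta X}=e^{y-m}$.

**Lemma 6.** *We have $\Lambda_\infty(x_*)=1/4$. The solution $T_*$ attached to $(\infty,x_*)$ has $m=m_*$ and $\int e^{2u}T_*(u)\,du=1/2$. If $X_*$ is the corresponding variable, then*
$$\Psi(\theta)=\theta+\mathbb Ee^{-\theta(1/4+X_*)}$$
*vanishes at $\theta=-2$ and nowhere else in $\mathrm{Re}\,\theta\ge-2$. It is positive on $(-2,0]$.*

*Proof.* First take $\lambda=1$ and $L=\infty$. Let $y(x,\theta)=\sum_kx^k\int e^{-\theta u}T_k(u)\,du$, regarded as a formal power series. By (5),
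$$\theta y=\Lambda_\infty(x)-xe^{y-\theta}.$$
Differentiating in $\theta$ gives $(\theta+xe^{y-\theta})\,\partial_\theta y=xe^{y-\theta}-y$.

There is a unique series $s(x)$ with $s(0)=0$ and $s=xe^{y(x,-s)+s}$, and its coefficients are nonnegative. Substituting $\theta=-s$ in the last two identities gives
$$y(x,-s)=s,\qquad s=xe^{2s},\qquad\Lambda_\infty+s^2=s.$$
So $s(x)=\sum_k(2k)^{k-1}x^k/k!$, and $s(x_*)=1/2$. All coefficients are nonnegative, so we may evaluate the identities at $x_*$. We obtain $\Lambda_\infty(x_*)=1/4$ and $y(x_*,-1/2)=1/2$. Rescaling to $\lambda=1/4$ gives $p=2/e$ and $\int e^{2u}T_*=1/2$. Hence $\mathbb Ee^{2(1/4+X_*)}=2$, that is, $\Psi(-2)=0$.

At the other points of the line $\mathrm{Re}\,\theta=-2$, we have $|\mathbb Ee^{-\theta(1/4+X_*)}|\le2<|\theta|$. In $\mathrm{Re}\,\theta>-2$ the transform $y_*$ of $T_*$ is analytic, and $\Psi=\partial_yH(y_*,\theta)$. At a zero of $\Psi$, differentiating $H(y_*(\theta),\theta)=0$ gives $\partial_\theta H=0$ as well. The equations $H=\partial_yH=\partial_\theta H=0$ force $\theta^2/4+\theta+1=0$, that is, $\theta=-2$. Finally $\Psi(0)=1$. ∎

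## 4 The recursive distributional equation: the capped case

### 4.1 A delay equation

For $\lambda,m>0$, consider the following equation, in which $T$ may take either sign:
$$T(u)=1-e^{-m}\,\mathrm{Exp}(T)\big([0,u-\lambda]\big),\qquad u>0. \tag{8}$$
It determines a unique function $T_{\lambda,m}$ on successive intervals of length $\lambda$. The right side is a contraction of the unit ball of the norm $\int e^{-4u}|T(u)|\,du$. So on $\mathrm{Re}\,\theta\ge4$, the Laplace transform $y$ of $T_{\lambda,m}$ satisfies $|y|\le1$ and $H(y,\theta)=0$. Put
$$R(u)=m-\int_0^uT_{\lambda,m}(v)\,dv,\qquad\tau=\inf\{u:R(u)=0\}.$$

**Lemma 7.** *A solution with parameters $\lambda,L,m$ agrees with $T_{\lambda,m}$ on $(0,L+\lambda)$, and $L+\lambda=\tau$. Conversely, if $\lambda<\tau<\infty$, then $T_{\lambda,m}1_{(0,\tau)}$ is a solution with cap $\tau-\lambda$.*

*Proof.* A solution satisfies (8) on $(0,L+\lambda)$, is positive there, and has integral $m$. This proves the first claim.

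For the converse, suppose that $T_{\lambda,m}\ge0$ on $(0,v]$, with $v<\tau$. For $u\le v+\lambda$, the subtracted term in (8) is at most $e^{-R(v)}<1$. By induction $T_{\lambda,m}>0$ on $(0,\tau)$. Its integral over this interval is $m$, so (8) becomes $T=e^{-m}\mathcal GT$. ∎

### 4.2 The scaling function

Put
$$Q(s)=s^3+as+b,\qquad\rho=\max(|a|^{1/2},|b|^{1/3}),\qquad\mathcal C=\{(a,b)\ne(0,0):a\ge0\text{ or }b\le0\}.$$

**Lemma 8.** *On $\mathcal C$ the first zero $Z=Z(a,b)$ exists and is simple. It is continuous, and satisfies $Z(r^2a,r^3b)=Z(a,b)/r$ and $Z\asymp1/\rho$. Uniformly on $\mathcal C$,*
$$c\le\frac{x^{5/2}F_{a,b}(x)}{1-x/Z}\le C\qquad\text{for }0<x\le(1+c)Z. \tag{9}$$
*The maximum in (2) is attained.*

*Proof.* Write $F=F_{a,b}$. The function $x^{5/2}F(x)$ is entire in $(ax^2,bx^3)$, with constant term $1/\Gamma(-3/2)>0$. This gives the scaling relation.

On $\mathcal C$ the largest real root $s_0$ of $Q$ is simple. This is clear if $a\ge0$. If $a<0$ and $b\le0$, then $s_0\ge\sqrt{-a}$, so $Q'(s_0)>0$.

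For large $s$, the Laplace transform of $x^2F(x)$ is $(\sqrt Q)''$. Landau's theorem [16, Ch. II, §5] says that the abscissa of convergence of the transform of a nonnegative function is a singular point. If $F\ge0$ everywhere, it follows that $(\sqrt Q)''\ge0$ on $(s_0,\infty)$. But $(\sqrt Q)''\to-\infty$ as $s\downarrow s_0$. So $F$ has a zero.

Interpret (1) as a distribution supported on $[0,\infty)$, using Hadamard finite parts. Its Laplace transform is $\sqrt Q$, so its convolution square is supported at $0$. Therefore the finite part of $\int_0^ZF(x)F(Z-x)\,dx$ is zero. If $Z$ were a multiple zero, the integrand would be $O(x^{-1/2})$ at $0$, and similarly at $Z$. The finite part would then be the ordinary integral, which is positive. So $Z$ is simple, and hence continuous in $(a,b)$.

The uniform estimates follow from scaling and the compactness of $\mathcal C\cap\{\rho=1\}$. In particular $Z(1,b)\to0$ as $|b|\to\infty$, so the maximum is attained. ∎

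### 4.3 Coalescing branch points

Near $(\lambda,m)=(1/4,m_*)$ we use the coordinates
$$a=48(\lambda-\tfrac14),\qquad b=48(m-m_*)-2a. \tag{10}$$

**Proposition 9.** *There is a neighborhood $\mathcal O$ of $(1/4,m_*)$ such that, uniformly for $(\lambda,m)\in\mathcal O$ with $(a,b)\in\mathcal C$, we have $\tau=Z(a,b)+O(1)$ and*
$$c(1+u)^{-5}\le e^{2u}T_{\lambda,m}(u)\le C(1+u)^{-5/2}\qquad(0<u<\tau). \tag{11}$$

*Proof.* Choose $A_0\ge1$ with $2Z\le A_0/\rho$ on $\mathcal C$. The first three steps prove that
$$\sqrt{96}\,e^{2u}R(u)=F_{a,b}(u)+O(u^{-7/2}),\qquad1\le u\le A_0/\rho. \tag{12}$$

*Step 1: away from $\theta=-2$.* Put $s=\theta+2$ and fix a small $r>0$. For $\mathrm{Re}\,\theta\ge-3$ and $|\theta|$ large, the map $y\mapsto(1-e^{y-m-\lambda\theta})/\theta$ contracts the unit disc. This gives an analytic root $y=O(1/|\theta|)$ of $H=0$.

On the remaining compact part of $\{\mathrm{Re}\,s\ge0,\ |s|\ge r\}$, Lemma 6 lets us apply the implicit function theorem at $y_*$. So for some small $\epsilon\in(0,r/2)$, and all parameters near $(1/4,m_*)$, the transform $y$ continues analytically to
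$$\{\mathrm{Re}\,s\ge-\epsilon,\ |s|\ge r\}.$$
The continuation is uniformly bounded and depends continuously on the parameters.

Since $e^{y(0)-m}=1$, continuity gives $y(0)=m$. So the transform $\hat R=(m-y)/\theta$ of $R$ has no pole at $0$. Also $\hat R-m/(\theta+3)=O(|\theta|^{-2})$. Thus $R(u)-me^{-3u}$ has an absolutely convergent inversion integral. In particular $R(u)$ is jointly continuous in $(\lambda,m,u)$.

*Step 2: near $\theta=-2$.* Write $y=1+1/\theta+w$. The equation $H=0$ becomes
$$w-\log(1+w)=D,\qquad D=\log(-\theta)-1/\theta-1+m+\lambda\theta.$$
Expanding at $\theta=-2$ and using (10),
$$48D=Q(s)+O(s^4).$$
The small roots are $w=\omega(\pm\sqrt{2D})$, where $\omega$ is analytic at $0$ and $\omega(z)=z+O(z^2)$.

For a large constant $K$, consider the sector $K\rho\le|s|\le2r$, $|\arg s|\le3\pi/4$. There $48D/s^3$ is close to $1$, and we take the branch of $\sqrt{48D}$ close to $s^{3/2}$.

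At the critical parameters $\Psi=-\theta w$, which is positive for small $s>0$. So the correct root is $\omega(+\sqrt{2D})$. For nearby parameters, local uniqueness shows that this root agrees with the function of Step 1 along the arc $|s|=r$, $\mathrm{Re}\,s\ge-\epsilon$. It therefore continues $y$ into the sector.

Split $\omega$ into its even and odd parts. The even part is analytic in $D$, and $-1/\theta=\frac12+O(s)$. So in the sector
$$\hat R-\frac m{\theta+3}=h(s)+\frac{\sqrt{Q(s)}}{\sqrt{96}}+O(|s|^{5/2}), \tag{13}$$
where $h$ is analytic and uniformly bounded in the whole disc $|s|\le2r$.

*Step 3: inversion.* For bounded $u$, (12) holds because both sides are bounded. So assume $u>KA_0/r$. Move the inversion contour to the line $\mathrm{Re}\,s=-\epsilon$ outside the disc $|s|\le r$. Inside the disc, follow the two radii from the points where this line meets the circle, and join them by the arc $|s|=KA_0/u$ that passes to the right of $0$. The inner part lies in the sector, because $u\le A_0/\rho$.

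After multiplication by $e^{2u}$, the contributions are as follows.

- The vertical parts give $O(e^{-\epsilon u})$.
- So does $h$, since its contour can be straightened.
- The error term in (13) gives $O(u^{-7/2})$.
- For $\sqrt Q$, extending the radii to infinity costs $O(e^{-\epsilon u})$. Hankel's formula $\frac1{2\pi i}\int e^{su}s^{-z}ds=u^{z-1}/\Gamma(z)$, applied termwise, then gives $F_{a,b}(u)$.

This proves (12).

*Step 4: consequences.* Take $u_0$ large. By (9) and (12), $R>0$ on $[u_0,Z-u_0]$ and $R(Z+u_0)<0$, provided $\mathcal O$ is small enough that $Z$ is much larger than $u_0$. At the critical parameters, $R(u)=\int_u^\infty T_*>0$. After shrinking $\mathcal O$, we therefore have $R\ge c$ on $[0,u_0]$. Hence $|\tau-Z|\le u_0$.

The same estimates bound $e^{2u}(1+u)^{5/2}R(u)$ from above on $[0,\tau]$, and from below on $[0,\tau/2]$. By Lemma 7, $T=T_{\lambda,m}1_{(0,\tau)}$ is a solution. It is nonincreasing and at most $1$, so $T(u)\le R(u-1)$ for $1\le u<\tau$. This gives the upper bound in (11).

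For the lower bound, consider the event that (4) has exactly two positive terms, both greater than $u/2$. It shows that $T(u)\ge\frac12e^{-m}R(u/2)^2$ for $u<\tau$. ∎

### 4.4 The critical solution with a given cap

Let $x_N$ be the radius of convergence of $\Lambda_N$.

**Proposition 10.** *For all large real $N$, both $x_N$ and $\Lambda_N(x_N)$ are finite. The solution attached to $(N,x_N)$ satisfies*
$$L=\frac N4+O(1),\qquad\lambda=\frac14+\frac{\kappa^2}{4L^2}+O(L^{-3}),\qquad p=\frac2e+o(1). \tag{14}$$
*It also satisfies (11), so that $\int e^{2u}T\le C$. For $k\ge L^{5/2}$,*
$$\sum_{j\le k}p^jT_j(u)\ge cL^{-5}e^{-2u}\qquad(0<u<L+\lambda). \tag{15}$$

*Proof.* If $x=\lambda e^{-m}$, as in (7), then (10) gives
$$\log(x/x_*)=\log(1+a/12)-a/24-b/48=a/24+O(\rho^3). \tag{16}$$

Let $b_*$ attain the maximum in (2). Take $(a,b)=(r^2,b_*r^3)$ with $r=z_*/(N/4+C_1)$, so that $Z=N/4+C_1$. If the constant $C_1$ is large, Proposition 9 gives $\tau\ge(N+1)\lambda$. Lemma 7 then supplies a solution with cap at least $N\lambda$. By (6) and monotonicity in the cap, $\Lambda_N(\lambda e^{-m})<\infty$. Since $z_*^2=12\kappa^2$, (16) yields
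$$\log(x_N/x_*)\ge8\kappa^2/N^2-O(N^{-3}). \tag{17}$$

Now follow the solutions attached to $(N,x)$ for $x_*\le x<x_N$. Their parameters $(\lambda,m)$ trace a continuous curve. By (16) we have $b\le2a$ on this curve. Also $(a,b)\ne(0,0)$, because $\tau$ is finite. So $(a,b)\in\mathcal C$.

By monotone convergence and Lemma 6, the starting point of the curve tends to $(1/4,m_*)$ as $N\to\infty$. While the curve is in $\mathcal O$,
$$Z(a,b)+O(1)=\tau=(N+1)\lambda, \tag{18}$$
so $\rho=O(1/N)$. For large $N$ the curve therefore never leaves $\mathcal O$. Hence $x_N$ and $\Lambda_N(x_N)$ are finite, and the same conclusions hold at $x=x_N$.

At $x_N$, (16) and (17) give $a\ge192\kappa^2/N^2-O(N^{-3})$. In particular $a>0$. Then (18) gives $N/4-O(1)\le z_*/\sqrt a$, which is the matching upper bound on $a$. This proves (14).

Finally, let $T^0$ be the solution attached to $(N,x_*)$, with parameter $\lambda_0\le\lambda$. By scaling and (11),
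$$\sum_j(x_*/x_N)^jp^jT_j(u)=\frac{\lambda_0}\lambda\,T^0\Big(\frac{\lambda_0u}\lambda\Big)\ge cL^{-5}e^{-2u}.$$
By (17) and (11), the terms with $j>k\ge L^{5/2}$ sum to at most $Ce^{-c\sqrt L}e^{-2u}$. This proves (15). ∎

From now on $\lambda,L,p,T$ refer to this solution, and $L$ is large. By choosing $N$ we can prescribe $L$ up to $O(1)$. Note that $p$ is the radius of convergence of $\sum_kq^k|\pi_k|$.

## 5 Connected edge-sets: the upper bounds

Let $\mathbf e$ be a connected edge-set with $A(\mathbf e)\le\ell<\lambda$, and let $t$ be its minimum spanning tree. Each edge of $\mathbf e\setminus t$ that is shorter than $\lambda$ closes a different cycle, all of whose edges are shorter than $\lambda$. Let $Y$ be the number of such cycles in the whole graph. Then $\mathbb EY\le\sum_{j\ge3}\lambda^j\le C$, and
$$(\lambda-\ell)\,\mathrm{size}(\mathbf e)\le\sum_{e\in\mathbf e}(\lambda-\xi_e)\le\mathrm{gain}(t)+\lambda Y.$$
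By Lemma 4(a),
$$(\lambda-\ell)\tilde M_n(\ell)\le L+\Xi,\qquad\Xi=\lambda Y+\sum_v(X_v^*-L)^+. \tag{19}$$
We have $\mathbb Ee^{2X}\le\exp\int e^{2u}T\le C$. So Lemma 5(a) gives
$$\mathbb E\,\Xi\le C(1+ne^{-2L}). \tag{20}$$

*Upper bound in Theorem 1.* Take $L=\kappa/(2\sqrt\eta)-C_2+O(1)$ with $C_2$ a large constant. By (14), $\lambda-(\frac14+\eta)\ge\eta^{3/2}$. Hence
$$\mathbb E\tilde M_n(\tfrac14+\eta)\le C\eta^{-3/2}\big(\eta^{-1/2}+ne^{-\kappa/\sqrt\eta}\big).$$
Markov's inequality gives the stated upper bound, with failure probability at most $\eta^2/2$.

*Upper bound in Theorem 2 for $\alpha<\kappa^2$.* Take $L=\frac12\log n+O(1)$. Then $\mathbb E\,\Xi=O(1)$ and $\lambda-\ell_n\sim(\kappa^2-\alpha)/\log^2n$. The bound follows from (19).

## 6 Trees: the lower bounds

### 6.1 Stable trees of prescribed size

In this section "weight" means $p$-weight unless stated otherwise. For a set $I$ of integers, let
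$$V(I)=\sum_{j\in I}p^j\pi_j((L,\infty))$$
be the weight of the stable trees with $|t|\in I$. We first show that criticality forces some weight at every large size.

**Lemma 11.** *For each integer $k\ge L^{5/2}$, there are $j\in(k,2k]$ and $h\in[0,L]$ with*
$$p^j\pi_j([h,\infty))\ge cL^{-6}k^{-2}e^{-2h}.$$

*Proof.* Put $q=p(1+1/k)$ and $S=\sum_{j\le k}q^jT_j$. Then $S\le eT$. We have $q\,\mathcal GS=S+\Delta$, where $\Delta$ comes from the full trees with more than $k$ vertices whose root branches each have at most $k$ vertices.

Suppose $\Delta\le S/(2k)$ everywhere. Then (6) applies with $q/(1+1/(2k))$, which exceeds the radius of convergence $p$. This is impossible. So, by (15), some $u$ satisfies
$$\Delta(u)\ge cL^{-5}k^{-1}e^{-2u}.$$

In each tree counted by $\Delta$, the root and some of its branches form a full tree with between $k+1$ and $2k$ vertices. Sum freely over the remaining branches, and use
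$$1_{\{\lambda+\min(x+x',L)>u\}}\le e^{2\lambda-2u}\,e^{2\min(x,L)}\,e^{2x'}\qquad(x,x'\ge0).$$
This gives
$$\Delta(u)\le e^{2\lambda-2u}\exp\Big(\int e^{2v}S(v)\,dv\Big)\sum_{k<j\le2k}q^j\int e^{2\min(x,L)}\pi_j(dx).$$
The exponential of the integral is bounded, and $q^j\le e^2p^j$. Now apply the pigeonhole principle to $j$ and $h=\lfloor\min(x,L)\rfloor$. ∎

**Lemma 12.** *(a) For each integer $k\ge L^{5/2}$, we have $V((k,3k])\ge cL^{-11}k^{-3}e^{-2L}$.*

*(b) Fix $\epsilon\in(0,1)$. For $L$ large and $L^{11/4}\le k\le L^4$, we have $V([(1-\epsilon)k,k])\ge e^{-(2+\epsilon)L}$.*

*Proof.* (a) Take a tree counted in Lemma 11. Attach to its root one more full branch, with at most $k$ vertices and with contribution in $(L-h,L-h+\lambda)$. By (15), these branches have weight at least $cL^{-5}e^{-2(L-h)}$. The resulting tree is stable, and it arises in at most $3k$ ways.

(b) We first recover most of the factor $e^{-2h}$ in Lemma 11, by letting the value descend along a path. For $0<\gamma\le2$ put
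$$\phi(\gamma)=\int_0^\infty\mathbb Ee^{\gamma(1/4-\xi+X_*)}\,d\xi=1+\Psi(-\gamma)/\gamma.$$
This function is convex. By Lemma 6 it exceeds $1$ on $(0,2)$ and equals $1$ at $2$, so $\phi'<0$ on $(0,2)$. Fix $\gamma\in(0,2)$ with $8(2-\gamma)<\epsilon^2$. Constants in the rest of this proof may depend on $\epsilon$.

A *step* is a pair $(\xi,t')$, where $0<\xi<J$ and $t'$ is a tree with $|t'|\le J$ that is full for the parameters $(\lambda,L)=(1/4,\infty)$. Its displacement is $d=1/4-\xi+X(t')$, computed with those parameters. Give steps the measure $d\xi\,p_0^{|t'|}dt'$. Fix $J$ large and $p_0<2/e$ close to $2/e$, so that this measure, tilted by $e^{\gamma d}$, has mass greater than $1$ and negative mean displacement.

For large $L$ we have $\lambda\ge1/4$ and $p\ge p_0$. Also $t'$ remains full for the current parameters, with value at least as large. To apply a step to a full tree $t$, hang $t$ from the root of $t'$ by an edge of length $\xi$. If $\min(X(t),L)\ge x\ge J$, the new tree is full and has value at least $x+d$.

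Let $\Sigma_i$ be the random walk of displacements under the normalized tilted law. It has negative drift. So with probability at least $c$, it never exceeds $0$ and falls below $-L$ within $CL$ steps. Stop it the first time that $h+\Sigma_i<J$. On this event, $J\le h+\Sigma_i\le L$ before stopping. The steps can therefore be applied in turn to any full tree of value at least $h$. Undoing the tilt, these step sequences have total weight at least $ce^{\gamma(h-J)}$.

Apply them to the trees given by Lemma 11, with $\lceil\epsilon k/8\rceil$ in place of $k$. A resulting tree arises at most once for each choice of the old root, and it has gained $O(L)$ vertices. So some $j'\in[\epsilon k/8,\epsilon k/2]$ satisfies
$$p^{j'}|\pi_{j'}|\ge L^{-C}e^{-(2-\gamma)L}.$$

Put $k_0=\lceil L^{5/2}\rceil$ and $r=\lfloor(k-k_0-1)/j'\rfloor\le8/\epsilon$. To a new root attach $r$ full trees with $j'$ vertices, by edges shorter than $\lambda$. Attach also one full branch with at most $k_0$ vertices and contribution greater than $L$. The result is stable, and has between $(1-\epsilon)k$ and $k$ vertices. By (15), these trees have weight at least
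$$\frac{p}{(r+1)!}\big(\lambda p^{j'}|\pi_{j'}|\big)^r\,cL^{-5}e^{-2L}.$$
Since $(2-\gamma)r<\epsilon$, this is at least $e^{-(2+\epsilon)L}$ for large $L$. ∎

### 6.2 Disjoint trees in the finite graph

**Lemma 13.** *Let $I\subset\{2,\dots,k\}$ and $n\ge Ck^2L^5e^{2L}$. Let $\mathcal N$ be the largest number of vertex-disjoint subtrees of the complete graph with $|t|\in I$ and gain greater than $L$. Then*
$$\mathbb P\big(\mathcal N<c\,nV(I)/k\big)\le\frac{Ck^2}{nV(I)}.$$

*Proof.* To bound $\mathbb E\mathcal N$ from below, we may lengthen all edges so that they have mean $n/(1-1/k)$. Call a subtree $t$ *isolated* if every active bridge over its vertex set shares an edge with $t$.

For a fixed $t$ with $|t|=j\le k$, this event does not depend on the lengths in $t$. By (11) and the assumption on $n$, Lemma 5(b) applies with $\epsilon=1/k$. So $t$ is isolated with probability at least $p^j$.

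A stable tree with $j$ vertices has total length less than $\lambda j$. The expected number of rooted, stable, isolated subtrees with $j$ vertices is therefore at least
$$n(n-1)\cdots(n-j+1)\Big(\frac{1-1/k}n\Big)^{j-1}e^{-\lambda j/n}\,p^j\pi_j((L,\infty))\ \ge\ c\,n\,p^j\pi_j((L,\infty)).$$
By Lemma 4(c), two such subtrees with different edge-sets are vertex-disjoint. By Lemma 4(b), each has gain greater than $L$. Each edge-set is counted at most $k$ times. Hence $\mathbb E\mathcal N\ge c\,nV(I)/k$.

Return to the original lengths, and let $\mathcal N^{(e)}$ be the value of $\mathcal N$ after resampling the edge $e$. Resampling lowers $\mathcal N$ by at most $1$. It can do so only if $e$ is one of the at most $k\mathcal N$ edges of a chosen optimal family. The Efron–Stein inequality [6, Theorem 3.1] gives
$$\mathrm{Var}\,\mathcal N\le\sum_e\mathbb E\big[(\mathcal N-\mathcal N^{(e)})_+^2\big]\le k\,\mathbb E\mathcal N.$$
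Chebyshev's inequality completes the proof. ∎

### 6.3 Completion of the proofs

*Lower bound in Theorem 1.* Take $L=\kappa/(2\sqrt\eta)+C_2+O(1)$, with $C_2$ large enough that (14) gives $\lambda+2L^{-3}\le\frac14+\eta$. Put $\sigma=L^{-3}$, and realize the lengths as
$$\xi_e=\min\big(\xi'_e/(1-\sigma),\ \xi''_e/\sigma\big),$$
where $\xi'$ and $\xi''$ are independent copies of the model.

Apply Lemmas 12(a) and 13 to $\xi'$, with sizes in $(k,3k]$ for $k=\lceil L^{12}\rceil$. Suppose the constant $C$ in the theorem is large. Then, with probability at least $1-\eta^2/4$, there are
$$r=\lceil c\,nL^{-59}e^{-2L}\rceil$$
disjoint trees, each with at least $k$ edges and with $\xi'$-average less than $\lambda$.

Choose vertices $v_1,\dots,v_r$, one from each tree. Join $v_{i+1}$ to $\{v_1,\dots,v_i\}$ by a $\xi''$-shortest path. Its mean length is found by the standard exploration (compare [14]). Grow a ball from the $i$ vertices. Passing from $j$ to $j+1$ vertices takes mean time $n/(j(n-j))$, and the new vertices are reached in uniformly random order. So the mean length is
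$$\frac n{n-i}\sum_{j=i}^{n-1}\frac1j\le2\big(1+\log(n/i)\big).$$
Summing over $i<r$, the paths have expected total $\xi''$-length $O(rL)$, and hence expected total $\xi$-length $O(rL^4)$. Their total $\xi$-length exceeds $rL^9$ with probability $O(L^{-5})$, which is at most $\eta^2/4$.

Take a spanning tree of the union of the trees and the paths. It has at least as many edges as the $r$ trees together, and hence at least $rk$ edges. Its average length is at most
$$\frac\lambda{1-\sigma}+\frac{rL^9}{rk}\le\lambda+2L^{-3}\le\frac14+\eta.$$
Since $rk\ge c\,nL^{-47}e^{-2L}$, this proves the lower bound, both with the stated probability and in expectation. ∎

*Proof of Theorem 2.* For $\alpha>\kappa^2$, apply Theorem 1 with $\eta=\alpha/\log^2n$. For $\alpha<\kappa^2$, only the lower bound remains. Fix a small $\epsilon>0$, and take
$$L=\tfrac12(1-\epsilon)\log n+O(1),\qquad k=\Big\lfloor\frac L{\lambda-\ell_n}\Big\rfloor\sim\frac{(1-\epsilon)\log^3n}{2\big(\kappa^2(1-\epsilon)^{-2}-\alpha\big)}.$$
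Let $I=[(1-\epsilon)k,k]$. Lemma 12(b) gives $nV(I)\ge n^{\epsilon/2}$ for large $n$. By Lemma 13, with probability tending to $1$ there is a tree with $|t|\in I$ and gain greater than $L$. It satisfies
$$\sum_{e\in t}(\ell_n-\xi_e)>L-(\lambda-\ell_n)k\ge0,$$
so $A(t)\le\ell_n$. Now let $\epsilon\downarrow0$. ∎

*Proof of Corollary 3.* Define $\eta_\pm$ by
$$\kappa/\sqrt{\eta_\pm}=\log(1/\delta)\mp C_3\log\log(1/\delta),$$
with $C_3$ a large constant. By Theorem 1, for large $n$ both minima lie in $[\frac14+\eta_-,\frac14+\eta_+]$ outside an event of probability $O(\eta_+^2)$. On that event, they are at most the average edge-length of the minimum spanning tree. This average converges to $\zeta(3)$ in probability and in expectation [13], and hence in mean. So the exceptional event contributes $O(\eta_+^2)$. Expanding $\eta_\pm$ gives the result. ∎

## 7 Final remarks

### 7.1 The numerical values

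Nothing in this subsection is claimed as proved. Hand summation of (1) places the maximum in (2) near $b=0.6$, with $z_*\approx2.80$. This gives $\kappa\approx0.81$.

Table 1 of [3] lists seven tree densities $\delta$, for Lagrange multipliers $\lambda$ from $0.28$ to $0.34$. Put $\eta=\lambda-\frac14$. Hand arithmetic shows that $\delta/(\eta^{5/4}e^{-0.81/\sqrt\eta})$ stays between $6.2$ and $6.6$, while $\delta$ varies by a factor of about $29$. So the published data agree well with Theorem 1, and they suggest that the true prefactor is of order $\eta^{5/4}$.

### 7.2 Scope of the results

Three questions remain open here. We have not proved that $M_n(\ell)/n$ converges for fixed $\ell>1/4$, which is why Corollary 3 is stated for lower and upper limits. The power of $\eta$ in Theorem 1 is not determined. Finally, Theorem 2 omits the boundary case $\alpha=\kappa^2$.
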